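\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Zs}{\mathbb{Z}_s}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EC}{\mathbb{E}_{C}}
\newcommand{\ES}{\mathbb{E}_{SC}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Moments of the Size of a Self-conjugate $(s,t)$-Core Partition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For coprime $s$ and $t$, results of Chen, Huang and Wang and of Johnson show that self-conjugate $(s,t)$-cores have the same average size as all $(s,t)$-cores. We prove that this is the equality case of a family of inequalities. For every $k\geq1$, the $k$-th moment of the size over self-conjugate $(s,t)$-cores is at least the $k$-th moment over all $(s,t)$-cores, and it is strictly larger unless $k=1$ or $\min(s,t)\leq2$. For odd $s$, both the equality and the inequalities persist when the cells are sorted by their hook lengths modulo $s$, up to sign. We also show that each self-conjugate moment is given by a single polynomial, whatever the parities of $s$ and $t$.
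\end{abstract}

\noindent{\bf Keywords:} $(s,t)$-core partition, self-conjugate partition, hook length, moment, P\'olya urn

\noindent{\bf AMS Classification:} 05A17, 05A15, 05A20, 60C05

\section{Introduction}

In this paper, by comparing the Fourier coefficients of two P\'olya urns, we extend the theorem of Chen, Huang and Wang on the average size of a self-conjugate $(s,t)$-core to moments of every order and to residue classes of hook lengths.

An $(s,t)$-core is a partition in which no cell has hook length $s$ or $t$. We write $C(s,t)$ for the set of $(s,t)$-cores, $SC(s,t)$ for the subset of self-conjugate ones, and $|\lambda|$ for the size of $\lambda$. Let $s$ and $t$ be coprime positive integers. Anderson \cite{And} and Ford, Mai and Sze \cite{FMS} found, respectively, that
\[
|C(s,t)|=\frac1{s+t}\binom{s+t}{s},\qquad
|SC(s,t)|=\binom{\lfloor s/2\rfloor+\lfloor t/2\rfloor}{\lfloor s/2\rfloor}.
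\]
Olsson and Stanton \cite{OS} proved that the maximum size on $C(s,t)$ is $(s^2-1)(t^2-1)/24$.

Denote the averages over these two sets by $\EC$ and $\ES$. The next statement was conjectured by Armstrong, Hanusa and Jones \cite{AHJ}. Its self-conjugate half is due to Chen, Huang and Wang \cite{CHW}, and the other half to Johnson \cite{Joh}.

\begin{thm}\label{known}
If $s$ and $t$ are coprime, then
\[
\ES|\lambda|=\EC|\lambda|=\frac{(s+t+1)(s-1)(t-1)}{24}.
\]
\end{thm}

V.~Wang \cite{Wan} gave another proof and established weighted analogues conjectured by Fayers \cite{Fay}. Stucky, Thiel and Williams \cite{STW} extended the formula to all affine Weyl groups.

Higher moments have been studied for each family separately. On $C(s,t)$, Thiel and Williams \cite{TW} computed the variance and the third moment, and Ekhad and Zeilberger \cite{EZ} computed the first six moments. All of these moments are polynomials in $s$ and $t$, see \cite{Joh,Eve}, and Even-Zohar \cite{Eve} determined the limit law. On $SC(s,t)$, Wang, Wang and Yang \cite{WWY} computed the central moments up to order four. They also proved that, for fixed odd $s$, each central moment is a quasipolynomial in $t$ of period two.

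We compare the two families in every order.

\begin{thm}\label{main}
If $s$ and $t$ are coprime and $k$ is a positive integer, then
\[
\ES|\lambda|^k\geq\EC|\lambda|^k.
\]
Equality holds if and only if $k=1$ or $\min(s,t)\leq2$.
\end{thm}

Expanding $q^{|\lambda|}$ in powers of $\log q$, we obtain an inequality between the size generating functions:
\begin{equation}\label{gf}
\frac{1}{|SC(s,t)|}\sum_{\lambda\in SC(s,t)}q^{|\lambda|}\geq
\frac{1}{|C(s,t)|}\sum_{\lambda\in C(s,t)}q^{|\lambda|}\qquad(q\geq1).
\end{equation}

Theorems \ref{known} and \ref{main} both follow from a finer statement. By symmetry we may take $s=2m+1$ to be odd. For $1\leq r\leq m$, let $H_r(\lambda)$ be the number of cells of $\lambda$ whose hook length is congruent to $r$ or $-r$ modulo $s$. An $s$-core has no hook length divisible by $s$, so its size is $H_1+\cdots+H_m$.

\begin{thm}\label{refined}
Let $s=2m+1\geq3$, and let $t$ be coprime to $s$.

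\noindent{\rm(1)} For $1\leq r\leq m$, define $\bar r\in\{1,\ldots,s-1\}$ by $\bar rt\equiv r\pmod s$. Then
\[
\ES H_r=\EC H_r=\frac{t(s+t)\,\bar r(s-\bar r)}{2s(s+1)}-\frac{r(s-r)}{2s}.
\]
{\rm(2)} For every polynomial $f$ with nonnegative coefficients,
\[
\ES f(H_1,\ldots,H_m)\geq\EC f(H_1,\ldots,H_m).
\]
The inequality is strict if $t\geq3$ and $\deg f\geq2$.
\end{thm}

For example, let $s=5$ and $t=3$. On the three self-conjugate cores, $(H_1,H_2)$ takes the values $(0,0)$, $(1,0)$, $(5,3)$. On the other four cores it takes each of the values $(1,1)$, $(3,1)$ twice. Both averages of $(H_1,H_2)$ equal $(2,1)$, whereas $\ES H_1H_2=5$ and $\EC H_1H_2=23/7$.

The modulus must be odd. For $s=4$ and $t=3$, the number of hook lengths congruent to $2$ modulo $4$ has average $2/3$ on $SC(4,3)$ and $4/5$ on $C(4,3)$.

When $s$ and $t$ have a common factor there are infinitely many $(s,t)$-cores, but Theorems \ref{known} and \ref{main} have the following extension.

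\begin{cor}\label{gcd}
Let $g=\gcd(s,t)$, and let $\sigma$ be a self-conjugate $g$-core. The $(s,t)$-cores with $g$-core $\sigma$, and the self-conjugate ones among them, both have average size
\[
|\sigma|+\frac{(s+t+g)(s-g)(t-g)}{24g}.
\]
Every moment of the size over the second set is at least the corresponding moment over the first.
\end{cor}

We also sharpen the quasipolynomiality theorem of \cite{WWY}. If $s$ and $t$ are coprime, then exactly one of the numbers $s$, $t$, $-s-t$ is even. Call it $e$, and let $p$ be the product of the other two.

\begin{thm}\label{poly}
For each $k\geq1$, there is a polynomial $P_k$ with rational coefficients such that $\ES|\lambda|^k=P_k(e,p)$ for all coprime $s$ and $t$. Every monomial $e^ip^j$ of $P_k$ satisfies $j\leq k$ and $i+j\leq2k$.
\end{thm}

The strongest comparison one could hope for is the following.

\begin{conj}\label{convex}
If $s$ and $t$ are coprime, then $\ES\varphi(|\lambda|)\geq\EC\varphi(|\lambda|)$ for every convex function $\varphi$.
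\end{conj}

We do not prove this conjecture. Theorem \ref{main} confirms it for linear functions and for entire functions with nonnegative Taylor coefficients at $0$. Our argument does not reach central moments of arbitrary order, or \eqref{gf} for $0<q<1$.

\section{Proof of the comparison theorems}

In this section, we prove Theorems \ref{refined} and \ref{main} and Corollary \ref{gcd}. We express each $H_r$ as a nonnegative combination of characters of $\Zs^t$, and then compare the two families one character at a time. Expansions of this kind are familiar from correlation inequalities in statistical mechanics, see Ginibre \cite{Gin}.

Unless stated otherwise, $s=2m+1\geq3$ and $t=2n+\varepsilon$ are coprime, with $\varepsilon\in\{0,1\}$. We put $\omega=\exp(2\pi\sqrt{-1}/s)$. In a subscript belonging to $\Zs$, the symbol $1/2$ means the inverse of $2$.

We first recall some standard facts, see \cite[Section 2.7]{JK} and \cite{Joh,Wan}. Let $M=\{\lambda_i-i+\frac12: i\geq1\}$. The cells of $\lambda$ correspond to the pairs of half-integers $u>v$ with $u\in M$ and $v\notin M$, and the hook length is $u-v$. In particular, $\lambda$ is an $s$-core if and only if $M-s\subseteq M$.

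For an $s$-core, take the largest element of $M$ in each class modulo $s$ and add $s/2$ to it. This is a bijection from $s$-cores to complete residue systems modulo $s$ with sum zero, and conjugation negates the system. Index the system as $(a_j)_{j\in\Zs}$, where $a_j\equiv jt\pmod s$. Then $\lambda$ is also a $t$-core if and only if all the integers
\begin{equation}\label{z}
z_{j-1/2}=\frac{a_{j-1}+t-a_j}{s}\qquad(j\in\Zs)
\end{equation}
are nonnegative. These are Johnson's coordinates \cite{Joh}, which V.~Wang \cite{Wan} used to evaluate both averages in Theorem \ref{known}. We regard $z_y$ as the multiplicity of $y$ in a multiset on $\Zs$. The following lemma is theirs, up to indexing.

\begin{lem}\label{bij}
The map $\lambda\mapsto z$ is a bijection from $C(s,t)$ to the multisets of $t$ elements of $\Zs$ with sum zero. Conjugation corresponds to negation of the multiset.
\end{lem}

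\begin{proof}
Summing \eqref{z} gives $\sum_yz_y=t$. Conversely, given nonnegative integers $z_y$ with sum $t$, the equations \eqref{z} and $\sum_ja_j=0$ have the unique solution
\begin{equation}\label{aj}
a_j=a_0+jt-s\sum_{i=1}^jz_{i-1/2},\qquad a_0=\sum_{i=1}^s(s-i)z_{i-1/2}-mt.
\end{equation}
Modulo $s$ we have $a_0\equiv-\sum_yyz_y$. Hence $a_j\equiv jt$ for all $j$ precisely when the multiset has sum zero. Finally, replacing $a_j$ by $-a_{-j}$ in \eqref{z} replaces $z_y$ by $z_{-y}$.
\end{proof}

Let $y=(y_1,\ldots,y_t)\in\Zs^t$. As $t$ is invertible modulo $s$, exactly one translate of the multiset $\{y_1,\ldots,y_t\}$ has sum zero. Denote the corresponding core by $\lambda(y)$. Each core arises in this way from exactly $s$ multisets.

\begin{lem}\label{hook}
For $1\leq r\leq m$, we have
\begin{equation}\label{Hr}
H_r(\lambda(y))=\eta_r+\frac1{2s}\sum_{\nu\in\Zs\setminus\{0\}}w_r(\nu)\sum_{i\neq j}\omega^{\nu(y_i-y_j)},
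\end{equation}
where
\[
w_r(\nu)=\bigl|1+\omega^\nu+\cdots+\omega^{(\bar r-1)\nu}\bigr|^2,\qquad
\eta_r=\frac{t\bar r(s-\bar r)-r(s-r)}{2s}.
\]
Moreover, $\eta_r\geq0$, and $\eta_r>0$ if $t\geq2$.
\end{lem}

\begin{proof}
For $j\in\Zs$, write $D_j=a_{j+\bar r}-a_j=r+s\theta_j$ with $\theta_j\in\mathbb Z$. We count the hooks $(u,v)$ with one end in the class of $a_j+s/2$ and the other in the class of $a_{j+\bar r}+s/2$. They correspond to the pairs of integers $i,i'\geq0$ with $|D_j|>s(1+i+i')$. For either sign of $D_j$, their number is $\theta_j(\theta_j+1)/2$. Every hook counted by $H_r$ occurs for exactly one $j$. Since $\sum_jD_j=0$, it follows that
\begin{equation}\label{HD}
H_r=\frac1{2s^2}\sum_{j\in\Zs}D_j^2-\frac{r(s-r)}{2s}.
\end{equation}
By \eqref{z}, $D_j=\bar rt-s(z_{j+1/2}+\cdots+z_{j+\bar r-1/2})$. Parseval's identity therefore gives
\[
\sum_{j\in\Zs}D_j^2=s\sum_{\nu\neq0}w_r(\nu)\Bigl|\sum_{i=1}^t\omega^{\nu y_i}\Bigr|^2,
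\]
where the right side is unaffected by translation of $y$. Expanding the square and using
\begin{equation}\label{wsum}
\sum_{\nu\neq0}w_r(\nu)=\bar r(s-\bar r),
\end{equation}
we obtain \eqref{Hr}.

By \eqref{Hr}, $\eta_r$ is the mean over $\Zs^t$ of the nonnegative function $H_r(\lambda(y))$. If $t\geq2$, this function is not constant, because $w_r(1)>0$. The last assertion follows.
\end{proof}

We generate random cores with two urns. The first urn starts with $s$ balls labelled by the elements of $\Zs$. When a ball labelled $y$ is drawn, it is put back together with a new ball labelled $y$. Let $Y_1,Y_2,\ldots$ be the labels drawn.

The second urn starts with the same $s$ balls and one extra ball labelled $0$. When a ball labelled $x$ is drawn, it is put back together with two new balls labelled $x$ and $-x$. Let $X_1,X_2,\ldots$ be the labels drawn. Define
\[
Y=(Y_1,\ldots,Y_t),\qquad Y^*=(X_1,-X_1,\ldots,X_n,-X_n),
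\]
with a final coordinate $0$ appended to $Y^*$ if $t$ is odd.

\begin{lem}\label{urn}
The core $\lambda(Y)$ is uniform on $C(s,t)$, and $\lambda(Y^*)$ is uniform on $SC(s,t)$.
\end{lem}

\begin{proof}
In the first urn, a sequence of $t$ labels with multiplicities $z_y$ has probability $\prod_yz_y!/\bigl(s(s+1)\cdots(s+t-1)\bigr)$. There are $t!/\prod_yz_y!$ such sequences, so all multisets are equally likely.

In the second urn, each class $\{x,-x\}$ with $0\leq x\leq m$ starts with two balls and gains two whenever it is drawn. Thus a sequence of $\ell$ classes with multiplicities $N_0,\ldots,N_m$ has probability
\begin{equation}\label{prob}
\frac{N_0!\cdots N_m!}{(m+1)(m+2)\cdots(m+\ell)},
\end{equation}
and, given the classes, the signs are independent and uniform. Consequently all multisets of $n$ classes are equally likely. This means that the entries of $Y^*$ form a uniform multiset of size $t$ invariant under negation. Such a multiset has sum zero, and Lemma \ref{bij} applies.
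\end{proof}

For $d=(d_1,\ldots,d_\ell)\in\Zs^\ell$, set
\[
A(d)=\E\,\omega^{d_1Y_1+\cdots+d_\ell Y_\ell},\qquad
B(d)=\E\,\omega^{d_1X_1+\cdots+d_\ell X_\ell}.
\]
Both equal $1$ when $\ell=0$. By the preceding proof, $A$ and $B$ are symmetric in their arguments, and neither changes when a zero argument is deleted. Also, $B$ is even in each argument.

Suppose that $d_\ell\neq0$. Put $d'=(d_1,\ldots,d_{\ell-1})$, and let $d^{j,\pm}$ be obtained from $d'$ by replacing $d_j$ with $d_j\pm d_\ell$. Condition on the first $\ell-1$ draws. The original $s$ balls contribute $\sum_y\omega^{d_\ell y}=0$, so
\begin{align}
(s+\ell-1)A(d)&=\sum_{j<\ell}A(d^{j,+}),\label{recA}\\
(s+2\ell-1)B(d)&=B(d')+\sum_{j<\ell}B(d^{j,-})+\sum_{j<\ell}B(d^{j,+}).\label{recB}
\end{align}

To compare these recurrences, we need two inequalities for walks on $\Zs$. Fix $d\in\Zs^\ell$ and commuting variables $q_1,\ldots,q_\ell$. For a formal power series $F$ in these variables, write $F\succeq0$ if all its coefficients are nonnegative. Square roots are always taken with constant term $1$.

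For each $j$, allow a step $+d_j$ and a step $-d_j$, each of weight $q_j$. The two steps are counted separately even if $d_j=0$. The transfer matrix $T$ is symmetric and circulant, with eigenvalues
\[
h(x)=\sum_{j=1}^\ell q_j(\omega^{d_jx}+\omega^{-d_jx})\qquad(x\in\Zs).
\]
The entry $\Gamma(y,y')$ of $(I-T)^{-1}$ is the generating function of walks from $y$ to $y'$. Write $\Gamma_b=\Gamma(y,y+b)=\Gamma_{-b}$, and put
\[
G(x)=\frac1{1-h(x)},\qquad Z=G(0)^{1/2},\qquad \Theta_b=\sum_{y\in\Zs}\Gamma_y\Gamma_{y+b}.
\]
Then
\begin{equation}\label{fourier}
s\Gamma_b=\sum_{x\in\Zs}G(x)\omega^{bx},\qquad
s\Theta_b=\sum_{x\in\Zs}G(x)^2\omega^{bx},\qquad
Z^2=\sum_{b\in\Zs}\Gamma_b.
\end{equation}
Note that $Z\succeq0$. We also use the identity $\det(I-T)^{-1}=\exp\sum_{i\geq1}\tr(T^i)/i$, and the same identity for other matrices.

The series $\Gamma_0-\Gamma_b$ can have negative coefficients, but multiplication by $Z$ removes them. The proof uses a known interpretation of a ratio of determinants in terms of loops of negative holonomy on a double cover; see Lupu \cite{Lup}.

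\begin{lem}\label{walk1}
For every $b\in\Zs$, we have $Z(\Gamma_0-\Gamma_b)\succeq0$.
\end{lem}

\begin{proof}
We may assume that $b=2x$ with $x\neq0$. For $U\subseteq\Zs$ with $U=-U$, let $T_U$ be the principal submatrix of $T$ indexed by $U$. It commutes with the permutation matrix $J$ of $y\mapsto-y$. Let $T_U^{\pm}$ be its restrictions to the eigenspaces of $J$ with eigenvalues $\pm1$. We omit the subscript when $U=\Zs$. Define
\[
Z_U=\exp\sum_{i\geq1}\frac{\tr(JT_U^i)}{2i}\succeq0,
\qquad\text{so that}\qquad
Z_U^2=\frac{\det(I-T_U^-)}{\det(I-T_U^+)}.
\]
Since $2$ is invertible modulo $s$, we have $\tr(JT^i)=\sum_y(T^i)_{0,2y}=h(0)^i$. Hence $Z_{\Zs}=Z$.

Now take $U=\Zs\setminus\{x,-x\}$, and let $\mathbf e_y$ denote the standard basis vectors. In the basis formed by the nonzero vectors $\mathbf e_y\pm\mathbf e_{-y}$ with $0\leq y\leq m$, the matrix $T_U^\pm$ arises from $T^\pm$ by deleting the row and column of the class $\{x,-x\}$. The corresponding diagonal entry of $(I-T^\pm)^{-1}$ is $\Gamma_0\pm\Gamma_b$. By Cramer's rule,
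\[
\det(I-T_U^\pm)=(\Gamma_0\pm\Gamma_b)\det(I-T^\pm).
\]
Dividing and multiplying these two equations gives
\[
Z_U^2=Z^2\,\frac{\Gamma_0-\Gamma_b}{\Gamma_0+\Gamma_b},\qquad
\Gamma_0^2-\Gamma_b^2=\frac{\det(I-T_U)}{\det(I-T)}.
\]
Therefore
\[
Z(\Gamma_0-\Gamma_b)=Z_U(\Gamma_0^2-\Gamma_b^2)^{1/2}
=Z_U\exp\sum_{i\geq1}\frac{\tr(T^i)-\tr(T_U^i)}{2i}.
\]
The difference of traces counts closed walks that visit $x$ or $-x$, so the right side has nonnegative coefficients.
\end{proof}

\begin{lem}\label{walk2}
For $b,c\in\Zs$, let
\[
\Delta=s(\Gamma_0\Gamma_{b+c}-\Gamma_b\Gamma_c)
+Z^2(\Gamma_0+\Gamma_{b+c}-\Gamma_b-\Gamma_c)+\Theta_{b+c}-\Theta_{b-c}.
\]
Then $Z\Delta\succeq0$.
\end{lem}

\begin{proof}
For $x\in\Zs$, put
\begin{align*}
\alpha&=\Gamma(x-b,x)=\Gamma_b,&\alpha'&=\Gamma(x-b,-x)=\Gamma_{2x-b},\\
\beta&=\Gamma(x,x+c)=\Gamma_c,&\beta'&=\Gamma(x,-x-c)=\Gamma_{2x+c},\\
\gamma&=\Gamma(x,x)=\Gamma_0,&\gamma'&=\Gamma(x,-x)=\Gamma_{2x},\\
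\delta&=\Gamma(x-b,x+c)=\Gamma_{b+c},&\delta'&=\Gamma(x-b,-x-c)=\Gamma_{2x-b+c},
\end{align*}
and
\[
\Delta_x=(\gamma\delta-\alpha\beta)+(\gamma\delta'+\gamma'\delta-\alpha\beta'-\alpha'\beta)+(\alpha'\beta'-\gamma'\delta').
\]
As $x$ runs through $\Zs$, so does $2x$. Summing the three brackets with the help of \eqref{fourier}, we find that $\Delta=\sum_x\Delta_x$. It suffices to show that $Z\Delta_x\succeq0$ for each $x$.

Let $S=\{x,-x\}$. Let $\delta_0$ and $\delta_0'$ be the contributions to $\delta$ and $\delta'$ of the walks that never visit $S$.

Suppose first that $x\neq0$. Let $u$ and $u'$ count the walks from $x-b$ to $x$ and to $-x$, respectively, that visit $S$ only at their last vertex. Let $v$ and $v'$ count the walks to $x+c$ from $x$ and from $-x$, respectively, that visit $S$ only at their first vertex. Walks of length zero are allowed. Put $\rho=uv+u'v'$ and $\tau=uv'+u'v$. Cutting each walk at its first or last visit to $S$, or at both, and using the symmetry $y\mapsto-y$, we get
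\begin{align*}
\alpha&=u\gamma+u'\gamma',&\beta&=v\gamma+v'\gamma',&\delta&=\delta_0+\rho\gamma+\tau\gamma',\\
\alpha'&=u\gamma'+u'\gamma,&\beta'&=v\gamma'+v'\gamma,&\delta'&=\delta_0'+\rho\gamma'+\tau\gamma.
\end{align*}
Substitution shows that the three brackets in $\Delta_x$ are
\[
\gamma\delta_0+u'v'(\gamma^2-\gamma'^2),\qquad
\gamma\delta_0'+\gamma'\delta_0,\qquad
-\gamma'\delta_0'+u'v'(\gamma^2-\gamma'^2).
\]
Thus
\[
\Delta_x=(\gamma+\gamma')\delta_0+(\gamma-\gamma')\bigl(\delta_0'+2u'v'(\gamma+\gamma')\bigr).
\]
Lemma \ref{walk1} says that $Z(\gamma-\gamma')\succeq0$, and so $Z\Delta_x\succeq0$.

For $x=0$, we have $\alpha'=\alpha$, $\beta'=\beta$, $\gamma'=\gamma$, and hence $\Delta_0=2(\gamma\delta-\alpha\beta)$. The same cutting gives $\alpha=u\gamma$, $\beta=v\gamma$ and $\delta=\delta_0+uv\gamma$. Therefore $\Delta_0=2\gamma\delta_0\succeq0$.
\end{proof}

These two lemmas imply that $B$ does not decrease when an argument is deleted or when two arguments are merged.

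\begin{lem}\label{mono}
For $\ell\geq0$, $d\in\Zs^\ell$ and $b,c\in\Zs$, we have
\[
B(d,b)\leq B(d)\qquad\text{and}\qquad B(d,b,c)\leq B(d,b\pm c).
\]
\end{lem}

\begin{proof}
Put $K_\ell=(s+1)(s+3)\cdots(s+2\ell-1)=2^\ell(m+1)\cdots(m+\ell)$ and
\[
\Lambda=\prod_{x=0}^mG(x)=ZL,\qquad\text{where}\quad L=\det(I-T)^{-1/2}\succeq0.
\]
Write $\langle F\rangle$ for the coefficient of $q_1\cdots q_\ell$ in $F$. The coefficient in $G(x)$ of a product of $N$ distinct variables $q_j$ is $N!$ times the product of the corresponding factors $\omega^{d_jx}+\omega^{-d_jx}$. In view of \eqref{prob}, this yields
\[
K_\ell B(d)=\langle\Lambda\rangle.
\]
Apply this identity to $(d,b)$ and to $(d,b,c)$, and extract the coefficients of the new variables by differentiation. By \eqref{fourier},
\begin{gather*}
R_b:=\sum_{x=0}^m(\omega^{bx}+\omega^{-bx})G(x)=s\Gamma_b+Z^2,\\
\sum_{x=0}^m(\omega^{bx}+\omega^{-bx})(\omega^{cx}+\omega^{-cx})G(x)^2=s\Theta_{b+c}+s\Theta_{b-c}+2Z^4.
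\end{gather*}
We obtain
\begin{align*}
K_{\ell+1}B(d,b)&=\langle\Lambda R_b\rangle,\\
K_{\ell+2}B(d,b,c)&=\bigl\langle\Lambda(R_bR_c+s\Theta_{b+c}+s\Theta_{b-c}+2Z^4)\bigr\rangle.
\end{align*}
Since $B(d)=B(d,0)$ and $B(d,b+c)=B(d,b+c,0)$, it follows that
\begin{align*}
K_{\ell+1}\bigl(B(d)-B(d,b)\bigr)&=s\langle LZ(\Gamma_0-\Gamma_b)\rangle,\\
K_{\ell+2}\bigl(B(d,b+c)-B(d,b,c)\bigr)&=s\langle LZ\Delta\rangle.
\end{align*}
Both are nonnegative by Lemmas \ref{walk1} and \ref{walk2}. The inequality with $b-c$ follows because $B(d,b,c)=B(d,b,-c)$.
\end{proof}

\begin{lem}\label{dom}
For every $d\in\Zs^\ell$, we have $A(d)\leq B(d)$.
\end{lem}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being clear. If $d_\ell=0$, delete it. Otherwise, Lemma \ref{mono} shows that the $\ell$ terms $B(d')$ and $B(d^{j,-})$ in \eqref{recB} are each at least $B(d)$. Hence, by the induction hypothesis and \eqref{recA},
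\[
(s+\ell-1)B(d)\geq\sum_{j<\ell}B(d^{j,+})\geq\sum_{j<\ell}A(d^{j,+})=(s+\ell-1)A(d).\qedhere
\]
\end{proof}

We can now prove the comparison theorems.

\begin{proof}[Proof of Theorem \ref{refined}]
Let $\xi\in\Zs^t$. Apply Lemma \ref{mono} to merge the coordinates of $\xi$ in pairs, and to delete the last one if $t$ is odd. Together with Lemma \ref{dom}, this gives
\begin{equation}\label{key}
\E\,\omega^{\xi\cdot Y^*}=B(\xi_1-\xi_2,\ldots,\xi_{2n-1}-\xi_{2n})\geq B(\xi)\geq A(\xi)=\E\,\omega^{\xi\cdot Y}.
\end{equation}

(1) Suppose that $\xi\cdot y=\nu(y_i-y_j)$ with $\nu\neq0$ and $i\neq j$. The right side of \eqref{key} is $A(\nu,-\nu)$. The left side is $B(\nu)$, $B(2\nu)$ or $B(\nu,\nu)$, according to the positions of $i$ and $j$. Since $2\nu\neq0$, the recurrences \eqref{recA} and \eqref{recB} give
\[
A(\nu,-\nu)=B(\nu)=B(2\nu)=\frac1{s+1},\qquad
B(\nu,\nu)=\frac{B(\nu)+1+B(2\nu)}{s+3}=\frac1{s+1}.
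\]
By Lemma \ref{urn}, \eqref{Hr} and \eqref{wsum}, both averages of $H_r$ are equal to
\[
\eta_r+\frac{\bar r(s-\bar r)}{2s}\cdot\frac{t(t-1)}{s+1},
\]
which is the stated value.

(2) By Lemma \ref{hook}, each $H_r(\lambda(y))$ is a linear combination of the characters $\omega^{\xi\cdot y}$ with nonnegative coefficients. This property is preserved by sums and products, so it holds for $f(H_1,\ldots,H_m)$. The inequality follows from \eqref{key} and Lemma \ref{urn}.

Now let $t\geq3$ and $\deg f\geq2$, and take a monomial of $f$ of degree at least two. Choose the character $\omega^{y_1-y_3}$ from one of its factors, $\omega^{y_2-y_3}$ from a second, and the constant term from the rest. As $w_r(1)>0$ and $\eta_r>0$ for all $r$, the character with $\xi=(1,1,-2,0,\ldots,0)$ has a positive coefficient in $f(H_1,\ldots,H_m)$. It remains to see that \eqref{key} is strict for this $\xi$.

By \eqref{recA}, $A(1,1,-2)=2/((s+1)(s+2))$. Since $B(b)\geq1/(s+1)$ for all $b$, \eqref{recB} gives $B(3,1)\geq3/((s+1)(s+3))$. Using \eqref{recB} once more,
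\[
B(1,1,-2)=\frac{3B(1,1)+2B(3,1)}{s+5}\geq\frac3{(s+1)(s+3)}>\frac2{(s+1)(s+2)},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $1$-core and every $2$-core is self-conjugate, so the two families coincide when $\min(s,t)\leq2$. Otherwise we may assume that $s$ is odd, and apply Theorem \ref{refined} with $f=(H_1+\cdots+H_m)^k$. Part (1) gives equality for $k=1$, and part (2) gives strict inequality for $k\geq2$.
\end{proof}

We note that $\sum_{r=1}^mr(s-r)=\sum_{r=1}^m\bar r(s-\bar r)=s(s^2-1)/12$. Thus summing Theorem \ref{refined}(1) over $r$ recovers the value in Theorem \ref{known}.

\begin{proof}[Proof of Corollary \ref{gcd}]
We use the $g$-quotient \cite[Section 2.7]{JK}, as Aukerman, Kane and Sze \cite{AKS} did for counting. The partitions $\lambda$ with $g$-core $\sigma$ correspond to the tuples of partitions $(\lambda^{(1)},\ldots,\lambda^{(g)})$, with $|\lambda|=|\sigma|+g\sum_i|\lambda^{(i)}|$. The partition $\lambda$ is an $(s,t)$-core if and only if every $\lambda^{(i)}$ is an $(s/g,t/g)$-core. It is self-conjugate if and only if $\lambda^{(i)}$ is conjugate to $\lambda^{(g+1-i)}$ for all $i$.

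Let $W_1,\ldots,W_g$ be the sizes of independent uniform elements of $C(s/g,t/g)$. Let $W^*$ be the size of an independent uniform element of $SC(s/g,t/g)$. The two sizes to be compared are distributed as
\[
|\sigma|+g(W_1+\cdots+W_g)\qquad\text{and}\qquad
|\sigma|+g(2W_1+\cdots+2W_{\lfloor g/2\rfloor}+W^*),
\]
where $W^*$ is omitted if $g$ is even. Theorem \ref{known} gives the averages. For every $k$, convexity gives $\E(W_1+W_2)^k\leq\E(2W_1)^k$, and Theorem \ref{main} gives $\E W_g^k\leq\E(W^*)^k$. All terms are nonnegative, so the multinomial theorem and independence yield the inequality for moments.
\end{proof}

\section{Proof of the polynomiality theorem}

In this section, we prove Theorem \ref{poly}. We combine subword counts, as used by Even-Zohar \cite{Eve} for $C(s,t)$, with reciprocity, as used by Johnson \cite{Joh} for the average.

Keep the notation $s=2m+1$ and $t=2n+\varepsilon$. For a self-conjugate core we have $a_0=0$ and $a_{-j}=-a_j$. By \eqref{aj}, $a_j=jt-si_j$, where $i_j=z_{1/2}+\cdots+z_{j-1/2}$. The residues $j-1/2$ with $1\leq j\leq m$ represent the nonzero classes $\{y,-y\}$. Hence Lemma \ref{bij} identifies $SC(s,t)$ with the set $\mathcal I(m,n)$ of integer sequences $0\leq i_1\leq\cdots\leq i_m\leq n$. Summing \eqref{HD} over $r$ and using $\sum_ja_j=0$, we get
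\begin{align}
|\lambda|&=\frac1s\sum_{j=1}^m(jt-si_j)^2-\frac{s^2-1}{24}\label{size1}\\
&=\frac{(s^2-1)(t^2-1)}{24}-\sum_{j=1}^mi_j(2jt-si_j).\label{size2}
\end{align}
The second expression is a form of the size formula of Chen, Huang and Wang \cite{CHW}. Both expressions also hold for $s=1$. For all $m,n\geq0$, whether or not $s$ and $t$ are coprime, let $Q_\varepsilon(s,t)$ be the average over $\mathcal I(m,n)$ of the $k$-th power of \eqref{size2}.

\begin{lem}\label{recip}
Both $Q_0$ and $Q_1$ are polynomials with rational coefficients, and $Q_0(s,t)=Q_1(s,-s-t)$.
\end{lem}

\begin{proof}
Encode a sequence by the word with $m$ letters $\mathsf U$ and $n$ letters $\mathsf D$ in which $i_j$ letters $\mathsf D$ precede the $j$-th $\mathsf U$. The sums
\[
\sum_ji_j,\qquad\sum_j\binom{i_j}2,\qquad\sum_j(m-j)i_j
\]
count the occurrences of $\mathsf{DU}$, $\mathsf{DDU}$ and $\mathsf{DUU}$ as subsequences. So \eqref{size2} is a linear combination of subword counts, with coefficients polynomial in $m$ and $n$. The same holds for its $k$-th power. Indeed, classifying tuples of occurrences by the union of their positions expresses a product of subword counts as a fixed sum of subword counts. A pattern with $\alpha$ letters $\mathsf U$ and $\beta$ letters $\mathsf D$ occurs on average $\binom m\alpha\binom n\beta/\binom{\alpha+\beta}\alpha$ times. This proves the first assertion.

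Fix $m\geq1$. For a polynomial $\phi(i_1,\ldots,i_m;N)$, the sum $S_\phi(N)$ of $\phi$ over $\mathcal I(m,N)$ is a polynomial in $N$. For a polynomial $f$ in one variable, the polynomial $F(N)=\sum_{i=0}^Nf(i)$ satisfies $F(-N)=-\sum_{0<i<N}f(-i)$ for $N\geq1$. Applying this $m$ times and then replacing $i_j$ by $i_j+j$, we obtain
\[
S_\phi(-n-m-1)=(-1)^m\sum_{\mathcal I(m,n)}\phi(-i_1-1,\ldots,-i_m-m;\,-n-m-1).
\]
Let $\phi$ be the $k$-th power of \eqref{size1} with $t=2N+1$. Then $S_\phi(N)=Q_1(s,2N+1)S_1(N)$ identically in $N$. At $N=-n-m-1$ we have $2N+1=-s-2n$, and
\[
j(-s-2n)-s(-i_j-j)=-(2nj-si_j).
\]
The summand is therefore the $k$-th power of \eqref{size1} with $t=2n$. Dividing by $S_1(-n-m-1)=(-1)^m|\mathcal I(m,n)|$ gives $Q_1(s,-s-2n)=Q_0(s,2n)$. This holds for all $m\geq1$ and $n\geq0$, so it is an identity of polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
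For coprime odd $s$ and $t$, we have $Q_1(s,t)=\ES|\lambda|^k=Q_1(t,s)$. Each odd $s$ admits infinitely many such $t$, so $Q_1$ is a symmetric polynomial. Write $Q_1(s,t)=P_k(-s-t,st)$. This is the required formula when $s$ and $t$ are odd. When $s$ is odd and $t$ is even, Lemma \ref{recip} gives
\[
\ES|\lambda|^k=Q_0(s,t)=P_k(t,-s(s+t))=P_k(e,p).
\]
The remaining case follows by exchanging $s$ and $t$.

By \cite{OS}, $0\leq\ES|\lambda|^k\leq(st)^{2k}$. Hence $Q_1$ has degree at most $2k$ in $t$. As a polynomial in $t$, $(-s-t)^i(st)^j$ has leading term $\pm s^jt^{i+j}$. Distinct pairs $(i,j)$ give distinct leading terms, so $i+j\leq2k$ for every monomial of $P_k$. Likewise, $P_k(t,-s(s+t))$ has degree at most $2k$ in $s$, which forces $j\leq k$.
\end{proof}

As an illustration, the variance found in \cite{WWY} can be written as a single expression. The polynomial $P_2-P_1^2$ vanishes for $t=0$ and for $s=1$, so it is divisible by $e(p+e+1)$. By Theorem \ref{poly}, the quotient is a linear combination of $1,e,e^2,p,ep$. For $(s,t)=(3,2),(5,2),(3,4),(5,4),(3,5)$, the variances are $1/4$, $14/9$, $14/3$, $25$, $38/3$. These values determine the quotient, and we get
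\[
P_2-P_1^2=\frac{ep(2e-3)(p+e+1)}{1440}.
\]
In the same notation, the variance on $C(s,t)$ computed in \cite{TW} is $ep(e-1)(p+e+1)/1440$. For $s,t\geq2$, the ratio of the two variances is thus $(2e-3)/(e-1)$, which exceeds $1$ unless $e=2$, in agreement with Theorem \ref{main}.

\end{document}
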